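\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sK}{{}^*\!K}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Multiply partition regular systems in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Keywords:} kernel partition regular, image partition regular,
columns condition, Rado's Theorem, matrix coefficients. MSC: 05D10.}}

\begin{abstract}
Consider a linear equation $\sum_{t,j}A_{t,j}\vec x_{t,j}=\vec 0$, where the $A_{t,j}$
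are rational matrices and the unknown $\vec x_{t,j}$ is a point of $\N^{d_t}$. Call it
{\it multiply kernel partition regular\/} if, however the sets $\N^{d_t}$ are finitely
coloured, it has a solution in which the colour of $\vec x_{t,j}$ depends only on $t$.
Which equations have this property?

When every $d_t$ is $1$, Davenport, Hindman, Leader and Strauss showed that it holds
exactly when the groups of columns can be multiplied by positive rationals so as to
satisfy Rado's columns condition. We answer the question in all dimensions. The positive
rationals become matrices, and the columns condition becomes a block columns condition.
The case of a single group is Rado's Theorem for colourings of $\N^d$, with arbitrary
matrices as coefficients.

We also give characterisations for inhomogeneous equations and over every infinite
integral domain, and show that partition regularity is decidable for all configurations
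definable in Presburger arithmetic.
\end{abstract}

\section{Introduction}

Write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. A rational matrix $A$ is called
{\it kernel partition regular\/} (KPR) if every finite colouring of $\N$ admits a
solution of $A\vec x=\vec 0$ whose entries all have one colour. Rado \cite{R} described
these matrices in terms of their columns.

\begin{definition}\label{defcol}
A matrix satisfies the {\it columns condition\/} if its column indices can be
partitioned into cells $I_1,\ldots,I_m$ so that, for each $i$, the sum of the columns
in $I_i$ lies in the span of the columns in $I_1\cup\dots\cup I_{i-1}$. (The span of
the empty set is $\{\vec 0\}$.)
\end{definition}

\begin{theorem}[Rado \cite{R}]\label{rado}
The KPR matrices are precisely those which satisfy the columns condition.
\end{theorem}

Davenport, Hindman, Leader and Strauss divided the unknowns into groups and allowed
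each group its own colour. Their main theorem is the following.

\begin{theorem}[\cite{DHLS}]\label{dhls}
Let $A_1,\ldots,A_k$ be rational matrices with equally many rows. The following are
equivalent.
\begin{itemize}
\item[(a)] Every finite colouring of $\N$ admits a solution of
$\sum_tA_t\vec x_t=\vec 0$ in which, for each $t$, the entries of $\vec x_t$ have one
colour.
\item[(b)] The matrix $(A_1\ \ c_2A_2\ \ \cdots\ \ c_kA_k)$ is KPR for some positive
rationals $c_2,\ldots,c_k$.
\end{itemize}
\end{theorem}

In both theorems the objects being coloured are numbers. Many results of Ramsey Theory
colour tuples of numbers instead. Gallai's Theorem is one. Ramsey's Theorem for
triangles, which produces points $(a,b)$, $(a,c)$, $(b,c)$ of one colour with $a>b>c$,
is another, as are the finite forms of the Milliken--Taylor Theorem \cite{M,T}. In each
of these the points are tied together by linear relations, and in the last two the
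relations mix different coordinates. Our aim is to extend Theorem \ref{dhls} to all
problems of this kind.

\begin{definition}\label{defsys}
Let $u,k,d_1,\ldots,d_k,v_1,\ldots,v_k\in\N$. A {\it system\/} over a field $F$ is a
family $\mathcal A=(A_{t,j})$, indexed by $t\in[k]$ and $j\in[v_t]$, in which $A_{t,j}$
is a $u\times d_t$ matrix over $F$. For $\vec b\in F^u$ consider the equation
\begin{equation}\label{eq}
\sum_{t=1}^k\sum_{j=1}^{v_t}A_{t,j}\vec x_{t,j}=\vec b .
\end{equation}
A solution is {\it monochromatic\/} for colourings $\varphi_1,\ldots,\varphi_k$ if, for
each $t$, the colour $\varphi_t(\vec x_{t,j})$ does not depend on $j$.

When $F=\Q$, equation (\ref{eq}) is {\it multiply partition regular\/} if it has a
monochromatic solution with $\vec x_{t,j}\in\N^{d_t}$ for every choice of finite
colourings $\varphi_t$ of the sets $\N^{d_t}$. If this holds with $\vec b=\vec 0$, we
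call $\mathcal A$ {\it multiply KPR}.
\end{definition}

We stress that a colour is given to each vector as a whole. Theorem \ref{dhls} is the
case $d_1=\dots=d_k=1$, $\vec b=\vec 0$.

Several parts of this problem have been studied since \cite{DHLS}. For $k=1$,
Bergelson, Johnson and Moreira \cite{BJM} extended Deuber's $(m,p,c)$-sets \cite{D} to
commutative semigroups, and obtained a sufficient condition for equations whose
coefficients are homomorphisms. Robertson \cite{Ro} found monochromatic configurations
in $\N^d$ in which each coordinate obeys its own Rado system. Byszewski and Krawczyk
\cite{BK} proved Rado's Theorem over infinite integral domains, and settled the case of
finitely generated modules over commutative noetherian rings. Their work covers
equations in $\Z^d$ whose coefficients are commuting $d\times d$ matrices. Leader and
Russell \cite{LR} showed that an inhomogeneous system over a module is partition
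regular only if it has a constant solution. For $k\geq2$ and scalar unknowns, Zhou
\cite{Z} considered a variant over $\Z$ and proposed extending it to rings of algebraic
integers. To our knowledge, no necessary and sufficient condition has been given for
general matrix coefficients, even when $k=1$ and $d_1=2$.

Two examples in $\N^2$ show what such a condition must distinguish. The configurations
$$(a,b),\ (a+b,b)\qquad\hbox{and}\qquad(a,b),\ (b,c),\ (a+b,c)$$
are the kernels of the matrices
$$\left(\begin{array}{cc|cc}1&1&-1&0\\0&1&0&-1\end{array}\right)
\quad\hbox{and}\quad
\left(\begin{array}{cc|cc|cc}0&1&-1&0&0&0\\0&0&0&1&0&-1\\1&1&0&0&-1&0\end{array}\right).$$
Both satisfy the columns condition, the first with cells $\{1,3\},\{2,4\}$ and the
second with cells $\{1,5\},\{2,3\},\{4,6\}$. The second configuration is partition
regular, by the Milliken--Taylor Theorem. The first is not, since we may colour $(a,b)$
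by the parity of $\lfloor a/b\rfloor$. The difference lies in which of the earlier
columns are needed to express the sum over the second cell.

\begin{definition}\label{defbcc}
Let $M=(M_1\ \cdots\ M_n)$ be a matrix whose columns are grouped into blocks
$M_1,\ldots,M_n$. Then $M$ satisfies the {\it block columns condition\/} if its column
indices can be partitioned into cells $I_1,\ldots,I_m$ so that
\begin{itemize}
\item[(1)] the columns of each block, read from left to right, lie in cells with
strictly increasing subscripts, and
\item[(2)] for each $i$, the sum of the columns in $I_i$ lies in the span of those
columns in $I_1\cup\dots\cup I_{i-1}$ whose blocks have no column in $I_i$.
\end{itemize}
\end{definition}

When each block is a single column, this is the columns condition. In the second example
above, columns $2$ and $3$ add up to the negative of column $5$. This is permitted,
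because the third block has no column in the second cell.

The {\it sign\/} of a real row vector is the sign of its first non-zero entry, or $0$
if there is none. A matrix is {\it lex-positive\/} if each of its rows has positive
sign. In Section 2 we prove that
\begin{quote}
{\it $\mathcal A$ is multiply KPR if and only if there are lex-positive rational
matrices $C_1,\ldots,C_k$, where $C_t$ has $d_t$ rows and linearly independent columns,
such that the matrix with blocks $A_{t,j}C_t$ satisfies the block columns condition.}
\end{quote}
If $d_t=1$ then $C_t$ is just a positive rational, so this contains Theorems \ref{rado}
and \ref{dhls}. Neither is used in the proof. In Section 3 we treat image partition
regularity, inhomogeneous equations, decidability and integral domains, and we show
that $C_t$ may need to have full rank $d_t$.

We end the introduction with some elementary linear algebra. Matrices are over an
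arbitrary field, and are allowed to have no columns. (A matrix with no columns
satisfies the block columns condition, with $m=0$.) The standard basis vectors are
$\vec e_1,\vec e_2,\ldots$.

\begin{definition}\label{defpiv}
A column of a matrix $X$ is a {\it pivot column\/} if it is not in the span of the
columns to its left. The {\it pivot matrix\/} $\piv(X)$ is obtained from $X$ by deleting
all other columns. We call $X$ {\it reduced\/} if $\piv(X)$ is an identity matrix, that
is, if $X$ is in reduced row echelon form with no zero row.

A {\it template\/} for $\mathcal A$ with {\it pivots\/} $C_1,\ldots,C_k$ is a family of
$d_t\times m$ matrices $X_{t,j}$, for some $m$, such that
$$\textstyle\sum_{t,j}A_{t,j}X_{t,j}=O\qquad\hbox{and}\qquad
\piv(X_{t,j})=C_t\ \hbox{ for all $t$ and $j$.}$$
\end{definition}

\begin{lemma}\label{lempiv}
\begin{itemize}
\item[(a)] Deleting non-pivot columns of $X$ does not change $\piv(X)$. The first
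non-zero entry of any row of $X$ lies in a pivot column. In particular, if $X$ is real
then corresponding rows of $X$ and $\piv(X)$ have the same sign.
\item[(b)] If $Y$ is reduced then $\piv(XY)=\piv(X)$. In particular, a product of
reduced matrices is reduced.
\item[(c)] If $C$ has linearly independent columns, then $\piv(X)=C$ if and only if
$X=CG$ for some reduced $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows at once from the definition. For (b), the columns of $XY$ are the
columns of $X$, in order, interspersed with linear combinations of those which have
already appeared. One direction of (c) follows from (b). For the other, if $\piv(X)=C$
then $X=CG$ for some $G$. As $C$ is injective we have $C=\piv(CG)=C\piv(G)$, so $G$ is
reduced.
\end{proof}

\begin{lemma}\label{lemtemp}
Let $\mathcal A$ be a system, and for each $t$ let $C_t$ be a matrix with $d_t$ rows and
linearly independent columns. Then $\mathcal A$ has a template with pivots
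$C_1,\ldots,C_k$ if and only if the matrix with blocks $A_{t,j}C_t$ satisfies the block
columns condition.
\end{lemma}

\begin{proof}
By Lemma \ref{lempiv}(c), such a template exists exactly when there are reduced matrices
$G_{t,j}$ with
\begin{equation}\label{eqG}
\textstyle\sum_{t,j}A_{t,j}C_tG_{t,j}=O .
\end{equation}
Give the $s$th column of $A_{t,j}C_t$ the index $(t,j,s)$.

Suppose that (\ref{eqG}) holds, and delete every column position at which no $G_{t,j}$
has a pivot column. Put $(t,j,s)$ in $I_i$ when the $s$th pivot column of $G_{t,j}$ is in
position $i$. Then clause (1) of Definition \ref{defbcc} holds. If $(t,j,s)\in I_i$, then
column $i$ of $G_{t,j}$ is $\vec e_s$. If the block $(t,j)$ has no column in $I_i$, then
column $i$ of $G_{t,j}$ is supported on those $s$ for which
$(t,j,s)\in I_1\cup\dots\cup I_{i-1}$. So column $i$ of (\ref{eqG}) gives clause (2).

Conversely, suppose that the cells are given. If $(t,j,s)\in I_i$, let column $i$ of
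$G_{t,j}$ be $\vec e_s$. If the block $(t,j)$ has no column in $I_i$, let column $i$ of
$G_{t,j}$ list the negatives of the coefficients which the columns of that block receive
in the linear combination from clause (2), with $0$ for columns not used. These matrices
are reduced and satisfy (\ref{eqG}).
\end{proof}

\section{Characterising multiply kernel partition regular systems}

We deal first with sufficiency, which rests on a Ramsey theorem for matrices. Over a
finite field the next lemma is essentially the Graham--Leeb--Rothschild Theorem
\cite{GLR}, in the matrix form given by Barto\v sov\'a, Lopez-Abad, Lupini and Mbombo
\cite[Theorem 1.7]{BLLM}. We need it over infinite fields, so we include a proof. It
follows the familiar route from the Hales--Jewett Theorem; compare Spencer \cite{Sp}.

The Hales--Jewett Theorem \cite{HJ} states that for every finite alphabet $\Sigma$ and
every $\kappa\in\N$ there is an $n$ with the following property. For any
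$\kappa$-colouring of $\Sigma^n$ there is a word $w$ of length $n$ over
$\Sigma\cup\{*\}$, containing $*$, such that the words $w(\sigma)$ obtained by putting
$\sigma\in\Sigma$ in place of $*$ all have one colour.

\begin{lemma}\label{lemramsey}
Let $F$ be a field, let $m,\kappa\in\N$, and let $\mathcal X$ be a finite set of
matrices over $F$, each with $m$ columns. There is a finite set $\mathcal Y$ of reduced
matrices with $m$ rows such that, for every $\kappa$-colouring $\psi$ of the set of all
matrices over $F$, some $Y\in\mathcal Y$ satisfies
$$\psi(XY)=\psi(X'Y)\quad\hbox{whenever $X,X'\in\mathcal X$ and $\piv(X)=\piv(X')$.}$$
\end{lemma}

\begin{proof}
The colourings for which a given $Y$ works form an open subset of the compact space of
all $\kappa$-colourings. So it is enough to fix $\psi$ and find one reduced $Y$ that
works for it.

If $X$ has at least $q$ columns, let $X^{[q]}$ be the result of replacing by $\vec 0$
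each non-pivot column among the last $q$ columns of $X$.

\medskip\noindent{\it Claim.} Let $q\geq0$. For every $m\in\N$ with $m\geq q$, and every
finite set $\mathcal X$ of matrices with $m$ columns, there is a reduced $Y$ with $m$
rows such that $\psi(XY)=\psi(X^{[q]}Y)$ for all $X\in\mathcal X$.

\medskip
For $q=0$ take the identity matrix. Assume the claim for $q$, let $m\geq q+1$ and
$\mathcal X$ be given, and put $i=m-q$. Choose a finite set $\Sigma\subseteq F^m$ of
vectors supported on the first $i-1$ coordinates which contains $\vec 0$ and, for each
$X\in\mathcal X$ whose $i$th column is not a pivot column, contains a vector
$\vec\sigma_X$ with $X\vec\sigma_X=X\vec e_i$. Let $n$ be given by the Hales--Jewett
Theorem for $\Sigma$ and $\kappa^{|\mathcal X|}$ colours. We use $\vec e_i$ as the
symbol $*$. For a word $w=(\vec w_1,\ldots,\vec w_n)$ over $\Sigma\cup\{\vec e_i\}$ put
$$Z(w)=(\vec e_1\ \cdots\ \vec e_{i-1}\ \ \vec w_1\ \cdots\ \vec w_n\ \
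\vec e_{i+1}\ \cdots\ \vec e_m).$$
Suppose that $w$ contains $\vec e_i$. Then $Z(w)$ is reduced. Also, the first $i-1+n$
columns of $XZ(w)$ depend only on the first $i$ columns of $X$ and have the same span as
them, while the last $q$ columns of $XZ(w)$ are those of $X$. Hence
$(XZ(w))^{[q]}=X^{[q]}Z(w)$. By the inductive hypothesis, applied to the finitely many
matrices $XZ(w)$, there is a reduced $Y'$ with
$$\psi(XZ(w)Y')=\psi(X^{[q]}Z(w)Y')$$
for all $X\in\mathcal X$ and all $w$ containing $\vec e_i$.

Colour each $w\in\Sigma^n$ by the tuple
$\big(\psi(X^{[q]}Z(w)Y')\big)_{X\in\mathcal X}$. Take a word $w$ containing $\vec e_i$
such that the words $w(\vec\sigma)$ have one colour, and let $Y=Z(w)Y'$. Then $Y$ is
reduced, and $\psi(XY)=\psi(X^{[q]}Y)$ for $X\in\mathcal X$. If column $i$ of $X$ is a
pivot column, then $X^{[q+1]}=X^{[q]}$. If it is not, then
$$X^{[q]}Z(w)=X^{[q]}Z(w(\vec\sigma_X))\quad\hbox{and}\quad
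X^{[q+1]}Z(w)=X^{[q]}Z(w(\vec 0)),$$
so $\psi(X^{[q]}Y)=\psi(X^{[q+1]}Y)$ by the choice of $w$. This proves the claim.

\medskip
Now let $m$ and $\mathcal X$ be as in the lemma. By Ramsey's Theorem there is an $N$ such
that, whenever the $r$-subsets of $[N]$ are coloured with $\kappa^{|\mathcal X|}$ colours
for each $r\leq m$, there is an $m$-set on whose subsets the colour depends only on the
size. For $J=\{j_1<\dots<j_r\}\subseteq[N]$, let $E_J$ be the reduced $r\times N$ matrix
which has $\vec e_s$ in position $j_s$ for each $s$, and zero columns elsewhere. Apply
the claim with $q=N$ to all the matrices $XE_H$, where $X\in\mathcal X$ and $|H|=m$, and
call the resulting matrix $Y'$.

Colour a set $J\subseteq[N]$ by the tuple of values $\psi(\piv(X)E_JY')$, where $X$ runs
over the members of $\mathcal X$ of rank $|J|$. Take an $m$-set $H$ as above, and let
$Y=E_HY'$. For each $X\in\mathcal X$ we have $(XE_H)^{[N]}=\piv(X)E_J$ for some
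$J\subseteq H$. Therefore $\psi(XY)=\psi(\piv(X)E_JY')$, and this depends only on
$\piv(X)$.
\end{proof}

The vectors $\vec z_t$ in the next lemma will be $\vec 0$ until Section 3.

\begin{lemma}\label{lemsuff}
Let $\mathcal A$ be a system over $\Q$ which has a rational template with pivots
$C_1,\ldots,C_k$. Suppose that $\vec z_t\in\Z^{d_t}$ and that $(C_t\ \ \vec z_t)$ is
lex-positive for each $t$. Then (\ref{eq}) is multiply partition regular for
$\vec b=\sum_{t,j}A_{t,j}\vec z_t$.
\end{lemma}

\begin{proof}
Let $(X_{t,j})$ be the template. By appending a zero column, we may assume that its
matrices have at least one column. Let $\varphi_t:\N^{d_t}\to[\kappa]$ be given, and take
$\mathcal Y$ from Lemma \ref{lemramsey} for the set of all $X_{t,j}$ and $(\kappa+1)^k$
colours.

For a matrix $Z$ with $N$ columns put $\ev(Z)=Z(L^N,L^{N-1},\ldots,L)^T$, where $L\in\N$
is to be chosen. By Lemma \ref{lempiv}, for $Y\in\mathcal Y$ each row of $X_{t,j}Y$ has
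the sign of the corresponding row of $C_t$. So either that row has positive sign, or it
is zero and the corresponding entry of $\vec z_t$ is positive. Taking $L$ to be a large
multiple of all the denominators involved, we get
$\ev(X_{t,j}Y)+\vec z_t\in\N^{d_t}$ for all $t$, $j$ and $Y\in\mathcal Y$.

Let $\psi(Z)$ be the $k$-tuple whose $t$th entry is $\varphi_t(\ev(Z)+\vec z_t)$ if that
is defined, and $0$ otherwise. Take $Y\in\mathcal Y$ which works for $\psi$. Then the
vectors $\vec x_{t,j}=\ev(X_{t,j}Y)+\vec z_t$ form a monochromatic solution of
(\ref{eq}).
\end{proof}

We turn to necessity, and describe the plan informally before giving the details.

By passing to an ultrapower of $\R$ we obtain a single solution which is monochromatic
for all finite colourings at once. This device is standard; see \cite{DL}, and
\cite[Remark 3.5]{DLMMR} for several groups of unknowns. The real linear combinations of
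the entries of this solution have finitely many orders of magnitude, say $m$. We want to
replace each entry by a row of $m$ real `digits', one for each order of magnitude, so
that the solution turns into a template.

For scalar unknowns only the leading digit matters. A vector $\vec x$, however, involves
all the orders of magnitude of the linear combinations of its entries, and these give
the positions of its pivot columns. We must therefore control the digits of a large
entry at much smaller scales, as the colouring by $\lfloor a/b\rfloor$ in the
introduction suggests. Moreover, the digits must depend linearly on the number. There
are three ingredients.
\begin{itemize}
\item[(1)] The position of the leading digit of a number. This is used in \cite{HL} and
\cite{DHLS}.
\item[(2)] Colouring by characters. This idea comes from work on inhomogeneous equations,
in particular that of Straus \cite{St}; see also \cite{LR}. Here it yields a linear map
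$\theta$ which extends the standard part and takes equal values on numbers which no
colouring distinguishes.
\item[(3)] A preferred unit $\hat y$ in each order of magnitude, obtained by applying (2)
to the position in (1). The digit of $w$ at the scale of $y$ is then $\theta(w/\hat y)$.
This is the new step.
\end{itemize}

Here are the details. With Section 3 in mind we work over a {\it local field\/} $K$, by
which we mean a finite extension of $\R$ or of a field $\mathbb F_\ell((T))$ of Laurent
series, with its usual absolute value. Only $K=\R$ is needed for Theorem \ref{main}. We
use three standard facts: closed bounded subsets of $K$ are compact; some $a\in K$ has
$|a|>1$; and the continuous characters of $(K,+)$ separate points.

Let $p$ be an ultrafilter on a set $\Omega$. For a set $S$, let ${}^*S$ consist of the
functions $\Omega\to S$, two being identified if they agree on a member of $p$. We
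identify $S$ with the constant functions, and extend maps between sets pointwise. Thus
$\sK$ is a field containing $K$, and ${}^*\R$ is an ordered field. For $x,x'\in{}^*S$
write $x\sim x'$ if, for every $B\subseteq S$,
$$\{\omega:x(\omega)\in B\}\in p\iff\{\omega:x'(\omega)\in B\}\in p .$$
If $x\sim x'$ then $h(x)\sim h(x')$ for every function $h$ defined on $S$. We identify
${}^*(K^d)$ with $(\sK)^d$.

An element $w\in\sK$ is {\it finite\/} if it is bounded on some member of $p$. Its limit
along $p$ then exists in $K$, and is denoted by $\st(w)$. The finite elements form a
$K$-subspace on which $\st$ is linear. For $w'\neq0$ and $w/w'$ finite, we write
$w\ll w'$ if $\st(w/w')=0$, and $w\asymp w'$ otherwise. On non-zero elements $\asymp$ is
an equivalence relation, and its classes are linearly ordered by $\ll$.

\begin{lemma}\label{lemgeneric}
Let $\mathcal A$ be a system over $K$. Let $\Omega$ be a set of solutions of (\ref{eq})
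which contains a monochromatic solution for every choice of finite colourings of the sets
$K^{d_t}$. Then there is an ultrafilter $p$ on $\Omega$ such that the coordinate maps
$\vec x_{t,j}:\Omega\to K^{d_t}$, regarded as elements of $(\sK)^{d_t}$, satisfy
(\ref{eq}) and $\vec x_{t,j}\sim\vec x_{t,j'}$ for all $t,j,j'$.
\end{lemma}

\begin{proof}
For each choice of colourings consider the set of monochromatic members of $\Omega$.
Taking products of colourings shows that these sets have the finite intersection
property. Let $p$ contain all of them. Given $B\subseteq K^{d_t}$, the colouring by
membership of $B$ gives the required equivalence.
\end{proof}

In the next three lemmas $\Omega$ and $p$ are arbitrary and fixed.

\begin{lemma}\label{lemtheta}
There is a $K$-linear map $\theta_K:\sK\to K$ such that $\theta_K(w)=\st(w)$ for all
finite $w$, and $\theta_K(w)=\theta_K(w')$ whenever $w\sim w'$.
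\end{lemma}

\begin{proof}
Let $D$ be the set of all finite sums $\sum_i(w_i-w_i')$ with $w_i\sim w_i'$. It is a
$K$-subspace, since $w\sim w'$ implies $cw\sim cw'$ for $c\in K$. Suppose that
$z=\sum_i(w_i-w'_i)\in D$ is finite, and let $\chi$ be a continuous character of $(K,+)$.
Since $w_i\sim w_i'$, the functions $\chi(w_i)$ and $\chi(w_i')$ have the same limit along
$p$ in the unit circle. Hence
$$\chi(\st(z))=\lim_p\chi(z)=\prod_i\frac{\lim_p\chi(w_i)}{\lim_p\chi(w_i')}=1 .$$
As this holds for every $\chi$, we have $\st(z)=0$. So the rule $w+z\mapsto\st(w)$, for
$w$ finite and $z\in D$, is a well defined linear map on a subspace of $\sK$. Let
$\theta_K$ be any linear extension of it.
\end{proof}

\begin{lemma}\label{lemunit}
One can assign to each non-zero $w\in\sK$ an element $\hat w\asymp w$, positive if
$K=\R$, in such a way that
\begin{itemize}
\item[(a)] if $w\asymp w'$ then $\hat w=\widehat{w'}$, and
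\item[(b)] if $w\neq0$ and $(z,w)\sim(z',w')$ then $z/\hat w\sim z'/\widehat{w'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $a\in K$ with $|a|>1$, taking $a=2$ if $K=\R$. Define $g:K\to\Z$ by $g(0)=0$ and
$|a|^{g(x)}\leq|x|<|a|^{g(x)+1}$ for $x\neq0$. For non-zero $w\in\sK$ we have
$g(w)\in{}^*\Z\subseteq{}^*\R$. Using Lemma \ref{lemtheta} for the field $\R$, put
$$n(w)=\lfloor\theta_\R(g(w))\rfloor\in\Z\qquad\hbox{and}\qquad
\hat w=a^{g(w)-n(w)} .$$
Since $n(w)$ is an ordinary integer, $\hat w\asymp w$.

If $w\asymp w'$ then $g(w)-g(w')$ is bounded on a member of $p$, and so equals an
ordinary integer $l$. Then $\theta_\R(g(w))=\theta_\R(g(w'))+l$, whence $n(w)=n(w')+l$.
This gives (a).

If $(z,w)\sim(z',w')$ and $w\neq0$, then $w'\neq0$ and $g(w)\sim g(w')$. So $n(w)$ and
$n(w')$ are the same integer $n$. Applying the function $(x,y)\mapsto xa^{n-g(y)}$ to both
pairs gives (b).
\end{proof}

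The next lemma is the heart of the proof. If $f$ sends elements of $\sK$ to row vectors
and $\vec x$ is a column vector, then $f(\vec x)$ denotes the matrix whose rows are the
images of the entries of $\vec x$.

\begin{lemma}\label{lemkey}
Let $W$ be a non-zero finite-dimensional $K$-subspace of $\sK$. There are $m\in\N$ and an
injective $K$-linear map $f$ from $W$ to the row vectors of length $m$ over $K$ such that
\begin{itemize}
\item[(a)] if $d\in\N$, $\vec x,\vec x\,'\in W^d$ and $\vec x\sim\vec x\,'$, then
$\piv(f(\vec x))=\piv(f(\vec x\,'))$, and
\item[(b)] if $K=\R$, then $f(w)$ has the same sign as $w$ for every $w\in W$.
\end{itemize}
\end{lemma}

\begin{proof}
Non-zero elements from distinct $\asymp$-classes are linearly independent, as one sees by
dividing a linear relation by its largest term and applying $\st$. So $W\setminus\{0\}$
meets only finitely many classes. Choose representatives $y_1\gg y_2\gg\dots\gg y_m$ of
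these, and put
$$f(w)=\big(\theta_K(w/\hat y_1),\ldots,\theta_K(w/\hat y_m)\big).$$
This map is linear. If $w\asymp y_i$, then the first $i-1$ entries of $f(w)$ are $0$ and
the $i$th is $\st(w/\hat y_i)\neq0$. Thus $f$ is injective and (b) holds.

For (a), let $X=f(\vec x)$ and $X'=f(\vec x\,')$. For a row vector $\lambda\in K^d$ we have
$\lambda X=f(\lambda\vec x)$. Column $i$ of $X$ is a pivot column exactly when some
$\lambda X$ has its first non-zero entry in position $i$. Therefore
\begin{equation}\label{eqpivot}
\hbox{column $i$ of $X$ is a pivot column}\iff
\lambda\vec x\asymp y_i\hbox{ for some }\lambda\in K^d,
\end{equation}
and the same holds for $X'$ and $\vec x\,'$.

Let $i_1<\dots<i_r$ be the positions of the pivot columns of $X$, and choose $\lambda_s$
with $\lambda_s\vec x\asymp y_{i_s}$. Each of the statements $\lambda\vec x=0$ and
$n|\lambda_{s+1}\vec x|<|\lambda_s\vec x|$, for $n\in\N$, says that $\vec x(\omega)$ lies
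in a certain subset of $K^d$ for all $\omega$ in a member of $p$. So each holds for
$\vec x$ if and only if it holds for $\vec x\,'$. From the statements of the first kind,
$X$ and $X'$ have the same left kernel, and hence the same rank $r$, and each
$\lambda_s\vec x\,'$ is non-zero. From those of the second kind,
$\lambda_1\vec x\,'\gg\dots\gg\lambda_r\vec x\,'$. Thus
$\lambda_s\vec x\,'\asymp y_{i'_s}$ for some $i_1'<\dots<i_r'$. By (\ref{eqpivot}) these
are positions of pivot columns of $X'$, and as $X'$ has rank $r$ there are no others.

By Lemma \ref{lemunit}(a), the $(l,s)$ entries of $\piv(X)$ and $\piv(X')$ are therefore
$$\theta_K\big(x_l/\widehat{\lambda_s\vec x}\big)\qquad\hbox{and}\qquad
\theta_K\big(x'_l/\widehat{\lambda_s\vec x\,'}\big).$$
Since $(x_l,\lambda_s\vec x)\sim(x'_l,\lambda_s\vec x\,')$, these are equal by Lemmas
\ref{lemunit}(b) and \ref{lemtheta}.
\end{proof}

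Lemma \ref{lemkey} will give us a real template. The conditions on a template are not
linear, so passing to a rational one needs an argument. We do it by adding columns.

\begin{lemma}\label{lemdescent}
Let $F$ be a subfield of a field $K$, and let $\mathcal A$ be a system over $F$ which has
a template over $K$ with pivots $C_1,\ldots,C_k$. Then $\mathcal A$ has a template over
$F$ with pivots $C_1',\ldots,C_k'$, where $C_t'$ and $C_t$ have their zero rows in the
same places. If $F=\Q$ and $K=\R$, then corresponding rows of $C'_t$ and $C_t$ may be
taken to have the same sign.
\end{lemma}

\begin{proof}
Let $(X_{t,j})$ be the template and let $E$ be the $F$-span of all its entries. We may
assume that $E\neq\{0\}$. Let $\rho_1,\ldots,\rho_e$ be a basis for the $F$-linear maps
$E\to F$. For a matrix $X$ with entries in $E$, form $X^\rho$ by replacing each column
$\vec c$ with the $e$ columns $\rho_1(\vec c),\ldots,\rho_e(\vec c)$. By linearity,
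$\sum_{t,j}A_{t,j}X_{t,j}^\rho=O$.

Let $\vec c$ be a non-pivot column of $X$. Suppose that a row vector $\lambda$ over $F$
annihilates all the columns of $X^\rho$ which come from columns to the left of $\vec c$.
Since the $\rho_l$ separate the points of $E$, it annihilates the columns of $X$ to the
left of $\vec c$. So $\lambda\vec c=0$, and hence $\lambda\rho_l(\vec c)=0$ for every $l$.
This shows that no $\rho_l(\vec c)$ is a pivot column of $X^\rho$. By Lemma
\ref{lempiv}(a) we get $\piv(X^\rho)=\piv(\piv(X)^\rho)$. Thus $(X_{t,j}^\rho)$ is a
template with pivots $C_t'=\piv(C_t^\rho)$, and these have the required zero rows.

If $F=\Q$ and $K=\R$, we choose $\rho_1$ first, by sending each member of a $\Q$-basis of
$E$ to a nearby rational. If the approximations are close enough, then $\rho_1$ preserves
the sign of each of the finitely many non-zero entries of the template. Extend $\rho_1$
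to a basis. Each row of $C_t^\rho$, and so of $C_t'$, then has the sign of the
corresponding row of $C_t$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\mathcal A=(A_{t,j})$ be a system over $\Q$. The following are equivalent.
\begin{itemize}
\item[(a)] $\mathcal A$ is multiply KPR.
\item[(b)] $\mathcal A$ has a real template with lex-positive pivots.
\item[(c)] $\mathcal A$ has a rational template with lex-positive pivots.
\item[(d)] There are lex-positive rational matrices $C_1,\ldots,C_k$, where $C_t$ has
$d_t$ rows and linearly independent columns, such that the matrix
$$(A_{1,1}C_1\ \cdots\ A_{1,v_1}C_1\ \ \cdots\cdots\ \ A_{k,1}C_k\ \cdots\ A_{k,v_k}C_k),$$
with blocks $A_{t,j}C_t$, satisfies the block columns condition.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lemtemp} shows that (c) and (d) are equivalent, Lemma \ref{lemdescent} that (b)
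implies (c), and Lemma \ref{lemsuff}, with every $\vec z_t=\vec 0$, that (c) implies (a).

Assume (a). Apply Lemma \ref{lemgeneric} with $K=\R$ and $\vec b=\vec 0$, taking $\Omega$
to be the set of solutions with entries in $\N$. We obtain vectors $\vec x_{t,j}$ whose
entries are positive elements of ${}^*\R$. Let $W$ be the real span of these entries,
take $f$ from Lemma \ref{lemkey}, and put $X_{t,j}=f(\vec x_{t,j})$. As $f$ is linear,
$\sum_{t,j}A_{t,j}X_{t,j}=O$. By Lemma \ref{lemkey}(a), $\piv(X_{t,j})$ does not depend
on $j$, and by Lemmas \ref{lemkey}(b) and \ref{lempiv}(a) it is lex-positive. So (b)
holds.
\end{proof}

The last paragraph works equally well for solutions with positive real entries. So a
rational system which is multiply KPR over the positive reals is already multiply KPR
over $\N$.

\section{Some corollaries and extensions}

The question behind \cite{DHLS} was to characterise the doubly image partition regular
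matrices. Theorem \ref{main} answers it in every dimension. The case $v=1$ below
characterises image partition regularity in $\N^e$, which for $e=1$ was done by Hindman
and Leader \cite{HL}.

\begin{corollary}\label{corimage}
Let $B_{i,j}$, for $i\in[n]$ and $j\in[v]$, be rational $e\times d$ matrices. The
following are equivalent.
\begin{itemize}
\item[(a)] For all finite colourings of $\N^d$ and $\N^e$ there are
$\vec x_1,\ldots,\vec x_v\in\N^d$ of one colour such that the $n$ vectors
$\sum_jB_{i,j}\vec x_j$ lie in $\N^e$ and have one colour.
\item[(b)] For some $m$ there are lex-positive rational $d\times m$ matrices
$X_1,\ldots,X_v$ with a common pivot matrix such that the $n$ matrices $\sum_jB_{i,j}X_j$
are lex-positive and have a common pivot matrix.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the equations $\sum_jB_{i,j}\vec x_j-\vec y_i=\vec 0$, with
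the $\vec x_j$ as one group and the $\vec y_i$ as the other.
\end{proof}

One might hope that each $C_t$ could be taken to be a single column, which would reduce
Theorem \ref{main} to Theorem \ref{dhls}. One might also expect, by analogy with Rado's
Theorem, that when $k=1$ some of the coefficient matrices must add up to $O$. Both
statements fail in every dimension above $1$.

\begin{theorem}\label{thmrank}
For each $d\geq2$ there is a multiply KPR system with $k=1$ and $d_1=d$ such that every
matrix $C_1$ as in Theorem \ref{main}(d) has rank $d$, and no non-empty subfamily of the
$A_{1,j}$ has sum $O$.
\end{theorem}

\begin{proof}
Let $\vec y=(y_0,\ldots,y_d)^T$. Define $d\times(d+1)$ matrices $G_0,\ldots,G_d$ and
$H_1,\ldots,H_d$ as follows: $G_s\vec y$ is obtained by deleting $y_s$, and $H_s\vec y$ by
replacing the two entries $y_{s-1},y_s$ with their sum. Take a system whose rational
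solutions are exactly the tuples
$$(G_0\vec y,\ldots,G_d\vec y,H_1\vec y,\ldots,H_d\vec y),\qquad\vec y\in\Q^{d+1}.$$
The matrices $G_s$ and $H_s$ are reduced, so they form a template whose pivot is the
identity. Hence the system is multiply KPR.

Let $C_1$ be as in Theorem \ref{main}(d). By Lemma \ref{lemtemp} there is a template with
pivot $C_1$, and it must consist of the matrices $G_sZ$ and $H_sZ$ for some $Z$ with rows
$\eta_0,\ldots,\eta_d$. Since $G_0Z$ is lex-positive, $\eta_1,\ldots,\eta_d$ are non-zero.
If $\lambda=(\lambda_1,\ldots,\lambda_d)$ satisfies $\lambda C_1=0$, then $\lambda$
annihilates every matrix of the template. So $0=\lambda(H_s-G_s)Z=\lambda_s\eta_s$ for
each $s\in[d]$, and $\lambda=0$. Thus $C_1$ has rank $d$.

If a non-empty subfamily of the $A_{1,j}$ had sum $O$, there would be a non-zero solution
in which every vector is $\vec 0$ or $(1,\ldots,1)^T$. If $G_0\vec y=\vec 0$, then every
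vector has last entry $0$, so the solution is zero. If $G_0\vec y=(1,\ldots,1)^T$, then
$H_d\vec y$ has last entry $2$. Either case is a contradiction.
\end{proof}

We next allow a right-hand side. For $k=1$ and $d_1=1$ the following is Rado's
characterisation \cite{R} of the inhomogeneous systems which are partition regular over
$\N$.

\begin{theorem}\label{thminhom}
Let $\mathcal A$ be a system over $\Q$ and let $\vec b\in\Q^u$. Then (\ref{eq}) is
multiply partition regular if and only if there are vectors $\vec z_t\in\Z^{d_t}$ and
rational matrices $C_t$, with $d_t$ rows and linearly independent columns (possibly
none), such that
\begin{itemize}
\item[(1)] $\sum_{t,j}A_{t,j}\vec z_t=\vec b$,
\item[(2)] each matrix $(C_t\ \ \vec z_t)$ is lex-positive, and
\item[(3)] the matrix with blocks $A_{t,j}C_t$ satisfies the block columns condition.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency follows from Lemmas \ref{lemtemp} and \ref{lemsuff}. For necessity, we may
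clear denominators and assume that the $A_{t,j}$ and $\vec b$ have integer entries. Apply
Lemma \ref{lemgeneric} with $K=\R$ and with $\Omega$ the set of solutions with entries in
$\N$. Let $W$ be spanned by $1$ and the entries of the $\vec x_{t,j}$, and take $f$ from
Lemma \ref{lemkey}. Let the first non-zero entry of $f(1)$, which is positive, be in
position $i$. Let $X_{t,j}$ consist of the first $i-1$ columns of $f(\vec x_{t,j})$. Since
$f(\vec b)=\vec b\,f(1)$, we have $\sum_{t,j}A_{t,j}X_{t,j}=O$.

Append an entry $1$ to $\vec x_{t,j}$ and apply $f$. By Lemma \ref{lemkey}(a), the pivot
matrix of the result does not depend on $j$. The columns of this pivot matrix which
precede the first column with non-zero last entry are exactly the columns of
$\piv(X_{t,j})$, each with a $0$ appended. So $(X_{t,j})$ is a real template. Its rows are
initial segments of rows of positive sign, so each is zero or has positive sign. Lemma
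\ref{lemdescent} gives a rational template with the same row signs. Let $C_1,\ldots,C_k$
be its pivots. Then (3) holds by Lemma \ref{lemtemp}.

Let $S$ be the set of pairs $(t,s)$ such that row $s$ of $C_t$ is zero. Suppose that
$(t,s)\in S$, and let $w$ be the $s$th entry of $\vec x_{t,1}$. The first $i-1$ entries of
$f(w)$ vanish, so $f(n-w)$ has positive sign for large $n\in\N$. Thus $w<n$, and so $w$ is
an ordinary positive integer $n_{t,s}$.

It remains to find an integer solution $(\vec z_t)$ of the equation in (1) together with
the equations $z_{t,s}=n_{t,s}$ for $(t,s)\in S$, since (2) will then hold. Let $n\in\N$.
For all $\omega$ in some member of $p$, we have
$\vec x_{t,j}(\omega)\equiv\vec x_{t,1}(\omega)\pmod n$ for all $t$ and $j$, and the $s$th
entry of $\vec x_{t,1}(\omega)$ is $n_{t,s}$ for all $(t,s)\in S$. For such an $\omega$,
the vectors $\vec z_t=\vec x_{t,1}(\omega)$ solve our equations modulo $n$. By the Smith
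normal form, an integer linear system which is soluble modulo every $n$ is soluble in
$\Z$.
\end{proof}

A group consisting of a single unknown is subject to no colour constraint. Such groups
let us impose inequalities, congruences and distinctness, and this leads to a general
decision procedure. We use three classical results. The first-order theory of
$(\R,+,\cdot,<)$ is decidable \cite{Ta}. So is that of $(\Z,+,<)$, by Presburger's
Theorem. Finally, by Ginsburg and Spanier \cite{GS}, a subset of $\N^n$ defined by a
first-order formula in $(\N,+,<)$ can be effectively written as a finite union of sets
$\{\vec b+B\vec y:\vec y\in\N^q\}$, where $\vec b$ and $B$ have integer entries.

\begin{corollary}\label{cordecide}
There is an algorithm which, given a first-order formula in $(\N,+,<)$ defining a set
$P\subseteq\prod_{t=1}^k(\N^{d_t})^{v_t}$, decides whether $P$ has a monochromatic member
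for every choice of finite colourings of the sets $\N^{d_t}$.
\end{corollary}

\begin{proof}
By taking products of colourings, a finite union has this property exactly when one of
its terms does. The term $\{\vec b+B\vec y:\vec y\in\N^q\}$ has it exactly when the
equation $\vec x-B\vec y=\vec b$ is multiply partition regular, where $\vec x$ lists the
$\vec x_{t,j}$ and $\vec y$ forms a new group by itself. So it is enough to decide the
condition in Theorem \ref{thminhom}.

We try each possibility for the set $S$ of pairs $(t,s)$ such that row $s$ of $C_t$ is
zero. For fixed $S$, the requirements on the $\vec z_t$ are that (1) holds and that
$z_{t,s}>0$ for $(t,s)\in S$. Their solubility is decidable by Presburger's Theorem. The
requirements on the $C_t$ are that their columns are independent, that the rows in $S$ are
zero and the others have positive sign, and that (3) holds. By Lemmas \ref{lemtemp} and
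\ref{lemdescent}, such matrices exist over $\Q$ if and only if they exist over $\R$. As
$C_t$ has at most $d_t$ columns, there are only finitely many choices for the sizes of the
matrices and for the cells. So existence over $\R$ is expressed by a first-order sentence
about $(\R,+,\cdot,<)$.
\end{proof}

Our last result replaces $\N$ by an integral domain of any characteristic. The case $k=1$,
$d_1=1$ is the theorem of Byszewski and Krawczyk \cite{BK} on integral domains, which they
proved by a different method.

\begin{theorem}\label{thmdomain}
Let $R$ be an infinite integral domain with field of fractions $F$, and let $\mathcal A$
be a system over $F$. The following are equivalent.
\begin{itemize}
\item[(a)] For every choice of finite colourings of the sets $R^{d_t}\setminus\{\vec 0\}$,
the equation $\sum_{t,j}A_{t,j}\vec x_{t,j}=\vec 0$ has a monochromatic solution with
$\vec x_{t,j}\in R^{d_t}\setminus\{\vec 0\}$.
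\item[(b)] There are matrices $C_1,\ldots,C_k$ over $F$, where $C_t$ has $d_t$ rows, at
least one column, and linearly independent columns, such that the matrix with blocks
$A_{t,j}C_t$ satisfies the block columns condition.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (b), and let $\kappa$-colourings be given. Lemma \ref{lemtemp} gives a template
$(X_{t,j})$ of non-zero matrices. Take $\mathcal Y$ from Lemma \ref{lemramsey} for these
matrices and $(\kappa+1)^k$ colours. The finitely many matrices $X_{t,j}Y$, for
$Y\in\mathcal Y$, are non-zero. As $F$ is infinite, $F^N$ is not a finite union of proper
subspaces. So for each $N$ there is an $\vec h_N\in F^N$ with $Z\vec h_N\neq\vec 0$ for
each of these matrices $Z$ which has $N$ columns. After scaling $\vec h_N$, all these
vectors $Z\vec h_N$ have entries in $R$. The last paragraph of the proof of Lemma
\ref{lemsuff}, with $\ev(Z)=Z\vec h_N$ and $\vec z_t=\vec 0$, now gives (a).

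Assume (a), and let $F_0$ be the subfield of $F$ generated by the entries of the
$A_{t,j}$. It is a finite extension of a field of rational functions in finitely many
variables over $\Q$ or $\mathbb F_\ell$. That field embeds in $\R$ or
$\mathbb F_\ell((T))$ respectively, since these are uncountable and so have infinite
transcendence degree. Hence we may regard $F_0$ as a subfield of a local field $K$.

We check that (a) holds with $K$ in place of $R$. Fix $\kappa$. By compactness there is a
finite set $S\subseteq R$ such that, for $\kappa$-colourings, the solution in (a) can
always be found with entries in $S$. As $F_0$ is countable and $K$ is not, there is an
injective $F_0$-linear map $\iota$ from the $F_0$-span of $S$ into $K$. Given
$\kappa$-colourings of the sets $K^{d_t}$, pull them back along $\iota$, find a
monochromatic solution with entries in $S$, and apply $\iota$ to it. The result is a
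monochromatic solution in non-zero vectors over $K$.

Now apply Lemma \ref{lemgeneric} to the set of all solutions in non-zero vectors over $K$,
and apply Lemma \ref{lemkey} to the span of the entries of the resulting vectors
$\vec x_{t,j}$. The matrices $f(\vec x_{t,j})$ form a template over $K$, and they are
non-zero because $f$ is injective. Lemma \ref{lemdescent} gives a template of non-zero
matrices over $F_0$, and hence over $F$. So (b) holds by Lemma \ref{lemtemp}.
\end{proof}

In particular, let $\Lambda$ be an $R$-algebra which is free of finite rank, such as a
ring of integer matrices, the Hurwitz quaternions, or the integral group ring of a finite
group. In coordinates, each map $x\mapsto axb$ on $\Lambda$ is given by a matrix. So
Theorem \ref{thmdomain} characterises the finite homogeneous linear systems which are
partition regular over $\Lambda\setminus\{0\}$, with coefficients on either side of the
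unknowns, whether or not $\Lambda$ is commutative.

\end{document}
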